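# Strong solutions and their failure for diffusions across a curved interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension one, a positive diffusion coefficient may jump, and a local time term may be added, without destroying pathwise uniqueness. We show that this fails in every dimension $d\ge2$. For example, $dX=(1+\mathbf 1_{|X|\le1})\,dW$ has no strong solution. Neither does the natural equation for diffusion in an isotropic two-phase medium with a bounded smooth inclusion, so no scheme driven by $W$ can approximate it pathwise. We give a geometric criterion for this failure and a complementary criterion for pathwise uniqueness. For nondegenerate analytic data in the plane, the two give a necessary and sufficient condition. They also answer a question of Atar and Budhiraja on skew Brownian motion. Finally, every transmission diffusion across a smooth interface is a strong solution of an explicit equation with $d+2$ noises, and with these noises the Étoré–Martinez scheme converges pathwise.

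## 1. Introduction

### 1.1 Setting

Let $d\ge2$. Let $D_+\subset\mathbb R^d$ be a bounded domain with smooth connected boundary $\Gamma$, and let $D_-$ be its exterior. Let $y$ be a smooth function that vanishes only on $\Gamma$ and equals, near $\Gamma$, the signed distance, positive in $D_+$. Put $\nu=\nabla y$. We study

$$dX_t=\sigma(X_t)\,dW_t+b(X_t)\,dt+\beta(X_t)\,dL_t,\qquad X_0=x. \tag{1.1}$$

Here $W$ is an $m$-dimensional Brownian motion and $L$ is the symmetric local time of $y(X)$ at $0$. On $D_\pm$ we have $\sigma=\sigma_\pm$ and $b=b_\pm$, where $\sigma_\pm,b_\pm\in C_b^\infty(\mathbb R^d)$ and $\sigma_\pm\sigma_\pm^\top$ is uniformly positive definite. On $\Gamma$ we use the $+$ values. The field $\beta:\Gamma\to\mathbb R^d$ is smooth, with $|\beta\cdot\nu|<1$.

The diffusion generated by a transmission operator $\nabla\cdot(a\nabla)$, with $a=a_\pm$ on $D_\pm$, corresponds to

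$$\sigma\sigma^\top=2a,\qquad b_i=\sum_j\partial_ja_{ij},\qquad \beta=\frac{(a_+-a_-)\nu}{\nu\cdot(a_++a_-)\nu}. \tag{1.2}$$

### 1.2 Previous results

For $d=1$ and $\sigma>0$, pathwise uniqueness is due to Nakao [16], Harrison–Shepp [10] and Le Gall [14]. Known multidimensional results concern flat interfaces for which the normal coordinate solves an equation of its own: see Zaitseva [20], Prokaj [17], and Fernholz–Ichiba–Karatzas–Prokaj [9]. The last paper also determines which square roots of a piecewise constant planar covariance give strong solutions.

Atar and Budhiraja [1] review the weak theory when $\sigma$ is continuous. They ask whether pathwise uniqueness holds for a hyperplane (their Problem 1a) and for a smooth surface (Problem 1b).

Étoré and Martinez derived an SDE for the transmission diffusion [8] and constructed an Euler-type scheme [7]. They proved weak order $1/2$ for test functions in an iterated domain of the generator. They stress that their analysis does not approximate the process $X$ itself.

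The general strong existence theorems of Krylov [13], Boutiah–Kinzebulatov [6] and Luo–Zhao [15] require at least $\nabla\sigma\in L^2_{\rm loc}$, which excludes a jump across a hypersurface. Known counterexamples use other mechanisms, such as a sign reversal (Tanaka), a corner [5], or coefficients that are irregular on infinitely many scales [2, 11, 15]. To our knowledge, strong solvability across a curved permeable interface was open even for piecewise constant scalar $\sigma$.

### 1.3 Results

The answer depends on two objects defined on $\Gamma$, the *jump matrix* and the *normal noise directions*:

$$J=(I-\beta\nu^\top)\sigma_+-(I+\beta\nu^\top)\sigma_-,\qquad e_\pm=\frac{\sigma_\pm^\top\nu}{|\sigma_\pm^\top\nu|}\in\mathbb S^{m-1}.$$

**Theorem A (no strong solution).** *Suppose that on some nonempty open set $O\subset\Gamma$:*

- (A1) *the range of $J$ contains a nonzero vector tangent to $\Gamma$;*
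- (A2) *one of the maps $e_+,e_-$ is an immersion.*

*Then for every starting point, every solution of (1.1) and every $t>0$, the variable $X_t$ is not almost surely a function of $W$. In particular, there is no strong solution and pathwise uniqueness fails.*

Weak solutions always exist (Section 2.1). The converse uses the nondegeneracy condition

$$J^\top\nu\ne0\quad\text{and}\quad e_+\ne-e_-. \tag{ND}$$

Its second part excludes Tanaka's example.

**Theorem B (pathwise uniqueness).** *Suppose that (ND) holds on $\Gamma$, and that each point of $\Gamma$ has a neighbourhood in $\Gamma$ on which one of the following holds:*

- (B1) *the range of $J$ contains no nonzero tangent vector;*
- (B2) *$e_+$ and $e_-$ are constant.*

*Then (1.1) has a pathwise unique strong solution from every starting point.*

**Corollary (the plane).** *Let $d=2$, let $\Gamma$, $\beta$ and $\sigma_\pm|_\Gamma$ be real analytic, and assume (ND) on $\Gamma$. Then (1.1) has a strong solution if and only if $\operatorname{rank}J\equiv1$ or both $e_\pm$ are constant.*

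Sufficiency is Theorem B. If neither condition holds, analyticity gives an arc on which $J$ has rank two and one of $e_\pm$ has nonzero derivative, so Theorem A applies.

**Theorem C (speed of separation).** *In Theorem A, let $x\in O$ satisfy (ND). Let $X,X'$ be copies of a solution started at $x$ that are conditionally independent given $W$. Then, as $t\downarrow0$, the laws of $t^{-1}\sup_{s\le t}|X_s-X'_s|$ are tight in $(0,\infty)$.*

Let $\bar X^h$ be the scheme of [7] with step $h$, recalled in Section 5.

**Theorem D (simulation).** *Assume (1.2).*

1. *For every choice of $\sigma$, the process $\bar X^h$ converges in law on path space to the diffusion generated by $\nabla\cdot(a\nabla)$.*
2. *Under the hypotheses of Theorem A, for each $t>0$, no subsequence of $\bar X^h_t$ converges in probability. Moreover $\inf_\Psi\mathbb E|X_t-\Psi(W)|^2>0$, the infimum being over all measurable $\Psi$.*
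3. *Under the hypotheses of Theorem B, $\bar X^h\to X$ locally uniformly, in probability. For every $a$, the explicit square root (5.2), with $m=d+2$, satisfies these hypotheses.*

### 1.4 Examples

**Isotropic media.** Let $\sigma_\pm=s_\pm I$ with distinct positive constants, and let $\beta$ be normal. This includes $\beta=0$ and (1.2). For tangent $\xi$ we have $J\xi=(s_+-s_-)\xi$. Also, $e_+$ is the Gauss map, which is an immersion near a point of $\Gamma$ farthest from the origin. So there is no strong solution, for any bounded smooth inclusion and any $d\ge2$. For a flat interface with constant data there is one, by the one-dimensional theory.

**The Atar–Budhiraja problem.** If $\sigma_+=\sigma_-$, then $J=-2\beta\nu^\top\sigma$ and $e_+=e_-$. Theorem B gives pathwise uniqueness whenever $0<|\beta\cdot\nu|<1$ on $\Gamma$. Its proof is local, so this covers hyperplanes too. On the other hand, take $\sigma=I$, the unit circle, and $\beta$ the unit tangent field. By Theorem A there is no strong solution. Thus Problem 1b of [1] has a negative answer in general, while Problems 1a and 1b have positive answers for smooth data with $0<|\beta\cdot\nu|<1$.

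**Extra noise can be necessary.** Let $d\ge3$, let $D_+$ be a ball, and let $a_\pm=\kappa_\pm I$ with $\kappa_+\ne\kappa_-$. Take any smooth square roots with $m=d$. For tangent $\xi\ne0$ we have $J^\top\xi=\sigma_+^\top\xi-\sigma_-^\top\xi\ne0$, because the two terms have different lengths. So $\operatorname{rank}J\ge2$, which gives (A1). Since $\sigma_+$ extends over the ball, $e_+$ has degree $\pm1$ and hence a regular point. So no such square root gives a strong solution. Section 5 shows that $m=d+1$ suffices for this medium.

**Scope.** Theorems A and B leave some degenerate cases undecided, such as nonconstant $e_\pm$ that are nowhere immersions when $d\ge3$. We do not optimise smoothness or prove a strong convergence rate.

### 1.5 The mechanism

While two solutions are on opposite sides of $\Gamma$, their difference moves like a Brownian motion with covariance $JJ^\top$. For a flat interface with skewness this stops, because the normal coordinates coalesce [3]. With curvature, a tangential distance $h$ tilts the two normal noises by an angle of order $h$. We show that the distance then changes by a factor two within local time of order $\sqrt h$. These times are summable over dyadic scales, so the distance can grow from zero.

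We use slightly decorrelated noises, as in Tsirelson [18]. Averaging local times of convex combinations of two solutions is an idea of Le Gall [14]; see also [17].

## 2. Preliminaries

### 2.1 Removing the local time

Fix a smooth compactly supported $\psi$ with $\psi(s)=s$ near $0$ and $|\psi'|\le1$. Let $\operatorname{pr}$ be the nearest point projection onto $\Gamma$. For small $\alpha>0$ put

$$\Phi(x)=x-\alpha\,\psi(|y(x)|/\alpha)\,\beta(\operatorname{pr}x)$$

in a tube around $\Gamma$, and $\Phi(x)=x$ elsewhere.

At each point of the tube, the one-sided derivatives of $\Phi$ and their convex combinations are within $O(\alpha)$ of a matrix $I-s\beta\nu^\top$ with $|s|\le1$. These matrices have determinant $1-s\beta\cdot\nu\ge c>0$. So $\Phi$ is a proper local bi-Lipschitz homeomorphism, hence a homeomorphism of $\mathbb R^d$. It fixes $\Gamma$ pointwise and is a smooth diffeomorphism of each $\bar D_\pm$.

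By the occupation formula, $X$ spends no time on $\Gamma$. By the Itô–Tanaka formula, $\Phi(X)$ solves an equation of type (1.1) with no local time term and with coefficients $\tilde\sigma,\tilde b$, where

$$\tilde\sigma_\pm=(I\mp\beta\nu^\top)\sigma_\pm\quad\text{on }\Gamma .$$

Conversely, $\Phi^{-1}$ is locally of the form $f+g|y|$ with $f,g$ smooth. So the inverse image of a solution of the new equation is a semimartingale, and the same computation identifies its singular part as $\beta\,dL$.

The transformation changes neither $J$ nor $e_\pm$. **We therefore assume $\beta=0$ until Section 5.**

Two classical facts hold for SDEs with bounded measurable, uniformly elliptic coefficients. Weak solutions exist [12, §2.6]. Also, a solution stays uniformly close, on a finite interval, to any given continuous path from its starting point with positive probability (the support theorem, [4, §I.8]).

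### 2.2 Two solutions in a chart

Let $B=(W,\tilde W)$ be a $2m$-dimensional Brownian motion and put $W'=\sqrt{1-\varepsilon^2}\,W+\varepsilon\tilde W$. Let $X,X'$ be solutions in a common filtration, driven by $W,W'$ respectively.

Fix $x_0\in\Gamma$ and smooth coordinates $(u,y)\in\mathbb R^{d-1}\times\mathbb R$ centred at $x_0$, in which $D_\pm=\{\pm y>0\}$. Keep the names $\sigma_\pm,b_\pm$ for the new coefficients, and let $n_\pm$ be the last row of $\sigma_\pm$. On $\Gamma$ we have $J=\sigma_+-\sigma_-$ and $e_\pm=n_\pm/|n_\pm|$. All our hypotheses are invariant under such changes of coordinates.

We work up to the first time $\zeta$ at which $X$ or $X'$ leaves a small coordinate ball $B_r$, and take $0\le\varepsilon\le r$. If both start in $B_{2r/3}$, then $\mathbb P(\zeta\le t)\le C_rt$. Write

$$X=(U,Y),\qquad X'=(U',Y'),\qquad Z=X-X'=(T,N),$$

$$P=\tfrac12(Y+Y'),\qquad \chi=\mathbf 1_{YY'<0},\qquad A_t=\int_0^t\chi\,ds .$$

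For a semimartingale $F$, let $\mathsf DF\,dB$ be its martingale part and $\mathsf LF\,dt$ the absolutely continuous part of its drift. Estimates on these quantities hold for almost every time.

Constants never depend on $\varepsilon$, on $t\le1$, or on the scales $\delta,h$ below. In pointwise estimates they are also independent of $r$, and $o(1)$ denotes a quantity that tends uniformly to zero with $r$.

When $\chi=1$ we have $|Y|,|Y'|\le|N|$. Hence

$$\mathsf DZ=\pm\chi\,(J(U),0)+O(|Z|+\varepsilon),\qquad |\mathsf LZ|\le C(|Z|+\chi). \tag{2.1}$$

We use four elementary tools.

**(a) Itô's formula.** It holds for $f(Y,Y')$ if $f$ is $C^1$, is $C^2$ off the axes, and satisfies $|D^2f|\le C(|y|+|y'|)^{\eta-1}$ for some $\eta\in(0,1]$. To see this, mollify $f$, which preserves the bound. Then use dominated convergence: $Y$ and $Y'$ spend no time at zero, and $\int|Y|^{\eta-1}ds<\infty$ by the occupation formula.

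**(b) Norms of planar processes.** Let $V=(V_1,V_2)$, $Q=|V|$ and $\mathsf D^\perp V=(V_1\mathsf DV_2-V_2\mathsf DV_1)/Q$. Where $Q>0$, we have $|\mathsf DV|^2=|\mathsf DQ|^2+|\mathsf D^\perp V|^2$ and, for $\eta\ge0$,

$$\mathsf LQ^{1+\eta}=\tfrac{1+\eta}2\,Q^{\eta-1}\big(|\mathsf D^\perp V|^2+\eta|\mathsf DQ|^2+2V\cdot\mathsf LV\big). \tag{2.2}$$

**(c) An averaged absolute value.** Put

$$S=\int_0^1|sY+(1-s)Y'|\,ds=\begin{cases}|P|,&\chi=0,\\ P^2/|N|+|N|/4,&\chi=1.\end{cases}$$

When $\chi=1$, we have $|N|/4\le S\le|N|/2$. Tanaka's formula and stochastic Fubini give $dS=\mathsf DS\,dB+O(1)\,dt+dK$, with $K$ continuous and increasing. Off the origin, $S$ is a $C^{1,1}$ function of $(Y,Y')$, so

$$dK=\chi\,\frac{|\mathsf DP-(P/N)\mathsf DN|^2}{|N|}\,dt+dK^0, \tag{2.3}$$

where $dK^0\ge0$ is carried by $\{Y=Y'=0\}$. The vector in the numerator is a convex combination of $\mathsf DY$ and $\mathsf DY'$. Since $S$ is Lipschitz in $(Y,Y')$,

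$$\mathbb EK_{t\wedge\zeta}\le C\sqrt t . \tag{2.4}$$

**(d) A weak-type inequality.** For a continuous martingale $M$ with $M_0=0$ and a bounded stopping time $\tau$,

$$\mathbb P(\langle M\rangle_\tau\ge\lambda^2)\le2\,\mathbb E|M_\tau|/\lambda. \tag{2.5}$$

This follows by stopping when $|M|=\lambda$ and using $M^2\le\lambda|M|$ before that time.

## 3. Failure of strong existence

By symmetry, assume that $e_+$ is an immersion on $O$. Either $J^\top\nu\ne0$ somewhere on $O$, or $J^\top\nu\equiv0$ on $O$. By (A1) we can therefore choose $x_0\in O$ satisfying one of:

- **(I)** $J^\top\nu\ne0$ and $\operatorname{rank}J\ge2$ at $x_0$;
- **(II)** $J^\top\nu=0$ near $x_0$ and $J(x_0)\ne0$.

**Proposition 3.1.** *In either case there are $r,t_0,C>0$ with the following property. If $X_0\in\Gamma\cap\bar B_{r/2}$, $\varepsilon>0$, $\delta\le t\le t_0$ and $|X_0-X_0'|+\varepsilon\le\delta^2$, then*

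$$\mathbb P\Big(\sup_{s\le t}|X_s-X'_s|<\delta\Big)\le C\big((\delta/t)^{1/3}+\sqrt t\,\big).$$

Let $R=(\|Z\|^2+\varepsilon^2)^{1/2}$, for a Euclidean norm $\|\cdot\|$ chosen below, and let

$$\tau=t\wedge\zeta\wedge\inf\{s:R_s\ge\delta\}.$$

We shall prove

$$\mathbb E|Y_\tau|\le C(\delta^{1/3}t^{1/6}+t). \tag{3.1}$$

The martingale part $M$ of $Y$ has $\langle M\rangle_\tau\ge c\tau$ and $\mathbb E|M_\tau|\le\mathbb E|Y_\tau|+Ct$. So (3.1) and (2.5) give $\mathbb P(\tau=t)\le C((\delta/t)^{1/3}+\sqrt t)$. Distances in the chart are comparable to the original ones, so the proposition follows on changing $\delta$ by a constant factor.

### 3.1 Proof of (3.1) in case (I)

Choose an invertible matrix $G$ such that $\Pi=GJ(0)J(0)^\top G^\top$ is an orthogonal projection, and put $\|z\|=|Gz|$. Let $\ell$ be the local time of $Y$ at zero.

**Lemma 3.2.** *Let $h$ be small. Let $\rho\le\rho'\le t\wedge\zeta$ be stopping times such that $h/2\le R\le2h$ on $[\rho,\rho']$ whenever $\rho<\rho'$. Then*

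$$\mathbb E(\ell_{\rho'}-\ell_\rho)\le C\sqrt h\;\mathbb P(\rho<\rho')+C\,\mathbb E(\rho'-\rho).$$

*Proof.* Put $\eta=\sqrt h$, $V=(N,hP)$, $Q=|V|$ and $S_+=(S+P)/2$. For a large constant $\Lambda$, define

$$H=S_+Q^\eta-\frac\Lambda\eta\,Q^{1+\eta}.$$

This function of $(Y,Y')$ is homogeneous of degree $1+\eta$, and (a) applies to it. We claim that $\mathsf LH\le C$ while $h/2\le R\le2h$. Note that $Q\le Ch$, and that $|\mathsf DV|+|\mathsf LV|\le Ch$ when $\chi=0$.

*Both negative.* Here $S_+=0$, and (2.2) gives $\mathsf LH\le C\Lambda h/\eta\le C\Lambda$.

*Both positive.* Here $S_+=P$. Using $hP\le Q$,

$$\mathsf L(PQ^\eta)\le CQ^\eta+C\eta hQ^{\eta-1}+C\eta P(h^2Q^{\eta-2}+hQ^{\eta-1})\le C+C\eta hQ^{\eta-1}.$$

If $Q\ge\eta h$, this is bounded, and the second term of $H$ is handled as in the previous case.

Suppose $Q<\eta h$. Then $|N|\le\eta h$, so $|T|+\varepsilon\ge ch$. Let $\hat n=n_+/|n_+|$. By (A2), the map $u\mapsto\hat n(u,y)$ is uniformly bi-Lipschitz in the chart. Therefore

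$$|\mathsf DN\wedge\mathsf DP|=|\mathsf DY\wedge\mathsf DY'|\ge c\big(|\hat n(X)-\hat n(X')|+\varepsilon\big)\ge c(|T|+\varepsilon)-C|N|\ge ch .$$

So the two singular values of $\mathsf DV$ have product at least $ch^2$, and each is at most $Ch$. Hence $|\mathsf D^\perp V|\ge ch$. Since $h^2/\eta=\eta h$, formula (2.2) gives

$$\frac\Lambda\eta\,\mathsf LQ^{1+\eta}\ge c\Lambda\,\eta hQ^{\eta-1}-C\Lambda .$$

For large $\Lambda$ this absorbs the unbounded term above.

*Opposite signs.* Here $Q$, $|N|$ and $S$ are comparable. The Hessian of $S_+Q^\eta$ is $O(Q^{\eta-1})$ uniformly in $h$, so $\mathsf L(S_+Q^\eta)\le CQ^{\eta-1}$. Since $J^\top\nu\ne0$, we have $|\mathsf DV|\ge|\mathsf DN|\ge c$. By (2.2),

$$\frac\Lambda\eta\,\mathsf LQ^{1+\eta}\ge\Lambda Q^{\eta-1}(c-CQ/\eta).$$

As $Q/\eta\le C\sqrt h$, we get $\mathsf LH\le0$ for large $\Lambda$ and small $h$. Fixing $\Lambda$ proves the claim.

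Next we show that

$$H\ge cY^+-C\sqrt h,\qquad\text{and}\qquad H\le Ch\ \text{ when }Y=0 .$$

The second term of $H$ is $O(\sqrt h)$. If $Y$ exceeds a sufficiently large multiple of $h$, then $S_+=P\ge\max(Y/2,h)$ and $Q^\eta\ge h^{2\sqrt h}\ge c$. This gives the first bound. The second holds because $S_+\le|N|$ when $Y=0$.

We may replace $\rho$ by the first zero of $Y$ in $[\rho,\rho']$, or by $\rho'$ if there is none. Itô's formula for $H$ then gives

$$\mathbb E[Y^+_{\rho'};\rho<\rho']\le C\sqrt h\,\mathbb P(\rho<\rho')+C\,\mathbb E(\rho'-\rho).$$

Tanaka's formula for $Y^+$ finishes the proof. ∎

We now count the visits to each scale. Let $q=1/4$. When $\chi=1$, (2.1) and $\operatorname{rank}\Pi\ge2$ give

$$\mathsf LR^q=\tfrac q2R^{q-2}\Big(\operatorname{tr}\Pi-(2-q)\frac{|\Pi GZ|^2}{R^2}+o(1)\Big)\ge0 .$$

When $\chi=0$, we have $\mathsf LR^q\ge-CR^q$. So $e^{Cs}R_s^{1/4}$ is a submartingale up to $\tau$.

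Take $t_0$ with $e^{Ct_0}\le2^{1/8}$. The submartingale is then bounded by $2\delta^{1/4}$. Each passage of $R$ from $h$ to $2h$ makes it upcross $[2^{1/8}h^{1/4},2^{1/4}h^{1/4}]$. By Doob's inequality, the expected number of such passages is at most $C(\delta/h)^{1/4}$.

Cut $[0,\tau]$ into stages. A stage starts at a level $h=2^jR_0$, $j\in\mathbb Z$, and ends when $R$ reaches $h/2$ or $2h$, or at $\tau$. There are finitely many stages, because $R\ge\varepsilon$ is continuous. Between the starts of two stages at level $h$ there is a passage from $h$ to $2h$ or from $h/2$ to $h$. Summing Lemma 3.2 over the stages gives

$$\mathbb E\ell_\tau\le C\sum_{h=2^jR_0<\delta}(\delta/h)^{1/4}\sqrt h+Ct\le C(\sqrt\delta+t).$$

Since $\mathbb E|Y_\tau|\le\mathbb E\ell_\tau+Ct$ and $\delta\le t$, this proves (3.1). ∎

### 3.2 Proof of (3.1) in case (II)

Now $n_+=n_-$ on $\Gamma$, so the last row of $\sigma$ is Lipschitz. Dividing $y$ by a function of $u$, we arrange that $|n_\pm(u,0)|=1$. By a linear change of $u$, we arrange that $De_+(0)$ is an isometry. Take $\|\cdot\|=|\cdot|$ and put $\theta=(|T|^2+\varepsilon^2)^{1/2}$. Then

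$$\mathsf DP=f_0+o(1),\qquad \mathsf DN=\theta f_1+o(\theta)+O(|N|), \tag{3.2}$$

where $f_0=(e_+(0),0)$ and $f_1=\theta^{-1}(De_+(0)T,\,-\varepsilon e_+(0))$ are orthonormal.

Let $\kappa\in(0,1)$ and $\mu=\kappa^{4/3}/12$. Define

$$g=\theta S+\kappa\theta^{3/2},\qquad V=(N,g),\qquad Q=|V|,\qquad F=Q^{1/3}+\mu\,\theta^2/Q .$$

We claim that, for $\kappa$ small and then $r$ small,

$$dF\ge c\,dK-C\,dt+\mathsf DF\,dB. \tag{3.3}$$

Until $\kappa$ is fixed, constants do not depend on it, and we assume $\theta\le\kappa^2$. Since $\varepsilon>0$, $F$ is a smooth function of $(Z,S)$.

Put $z=\kappa\theta^{3/2}/Q\in(0,1]$. As a function of $(Q,\theta^2)$, $F$ satisfies

$$F_Q=\big(\tfrac13-\tfrac1{12}z^{4/3}\big)Q^{-2/3}\in\big[\tfrac14,\tfrac13\big]Q^{-2/3},\qquad F_{QQ}\ge-\tfrac29Q^{-5/3}.$$

Therefore

$$\mathsf LF\ge F_Q\,\mathsf LQ-\tfrac19Q^{-5/3}|\mathsf DQ|^2+\mu Q^{-1}\mathsf L(\theta^2)-2\mu\theta Q^{-2}|\mathsf DT|\,|\mathsf DQ| . \tag{3.4}$$

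Since $\theta$ and $\theta^{3/2}$ are convex in $T$,

$$\mathsf Dg=\theta\,\mathsf DS+\big(S+\tfrac32\kappa\sqrt\theta\big)\mathsf D\theta,\qquad \mathsf Lg\ge\theta\,\mathsf LS-C(|\mathsf DT|+|\mathsf LT|). \tag{3.5}$$

*Same side.* Here $|\mathsf DT|+|\mathsf LZ|\le C(\theta+Q)$. By (3.5), $\mathsf Dg=\pm\theta f_0+o(\theta)+O(Q)$ and $\mathsf Lg\ge-C(\theta+Q)$. With (3.2), this shows that both $|\mathsf DQ|$ and $|\mathsf D^\perp V|$ equal $\theta+o(\theta)+O(Q)$.

Put $w=\theta/Q$. Formula (2.2) with $\eta=0$ gives

$$\mathsf LQ\ge Q\big[(\tfrac12-o(1))w^2-C(w+1)\big].$$

The last two terms of (3.4) are at least $-C\mu\theta(1+w)^2$, and $\mu\theta\le Q^{2/3}=o(Q^{1/3})$. Hence

$$\mathsf LF\ge Q^{1/3}\big[(\tfrac18-\tfrac19-o(1))w^2-C(w+1)\big]\ge-C .$$

*Opposite sides.* By (2.3), $dK/dt=(1+o(1))/|N|$. Since $J(0)\ne0$ and its last row vanishes, $c\le|\mathsf DT|\le C$ and $\mathsf L(\theta^2)\ge c$. From (3.5), $g\ge zQ$ and $S\le|N|$, we get

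$$\mathsf LQ\ge cz\theta/|N|-C,\qquad |\mathsf DQ|\le C(Q+\kappa\sqrt\theta).$$

Insert these bounds in (3.4) and use $\theta=(zQ/\kappa)^{2/3}$:

$$Q\,\mathsf LF\ge c\,\kappa^{-2/3}z^{5/3}\frac Q{|N|}+\kappa^{4/3}\big(c-Cz^{2/3}\big)-o(1).$$

If $Cz^{2/3}\le c/2$, the middle term is at least $c\kappa^{4/3}/2$. Otherwise $z$ is bounded below. In that case, since $Q\ge|N|$, half of the first term absorbs $C\kappa^{4/3}z^{2/3}$ once $\kappa$ is small. Fix such a $\kappa$, and then take $r$ small. We obtain

$$\mathsf LF\ge c\big(z^{5/3}/|N|+1/Q\big).$$

Finally $Q\le2|N|+zQ$, so either $z\ge1/2$ or $Q\le4|N|$. In both cases $\mathsf LF\ge c/|N|$.

*The singular part.* On $\{Y=Y'=0\}$ we have $Q=g=\kappa\theta^{3/2}$. The coefficient of $dK^0$ in $dF$ is therefore $F_Q\theta=\kappa^{-2/3}/4$. This completes the proof of (3.3).

Since $0\le F\le2Q^{1/3}$, (3.3) and Jensen's inequality give

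$$\mathbb EK_\tau\le C(\mathbb EQ_\tau)^{1/3}+Ct.$$

Before $\tau$ we have $|\mathsf DN|\le C\delta$ and $dA\le C\delta\,dK$. So (2.1) and (2.4) give $\mathbb E|N_\tau|\le C\delta\sqrt t$. Also $\mathbb ES_\tau\le C\sqrt t$ and $Q\le|N|+\delta S+\delta^{3/2}$. Hence $\mathbb EQ_\tau\le C\delta\sqrt t$, and

$$\mathbb E|Y_\tau|\le\mathbb ES_\tau+\delta\le\mathbb EK_\tau+Ct\le C(\delta^{1/3}t^{1/6}+t).$$

This proves (3.1), and with it Proposition 3.1. ∎

### 3.3 Proof of Theorem A

Take any solution, and let $\pi_w$ be the conditional law of $X$ given $W=w$. For $\varepsilon\ge0$, define $\mathbb P^\varepsilon$ by sampling $B$ and then sampling $(X,X')$ from $\pi_W\otimes\pi_{W'}$.

The restriction of $\pi_w$ to $[0,s]$ depends only on $w|_{[0,s]}$. As in the Yamada–Watanabe construction [19], $B$ is therefore a Brownian motion in the joint filtration, and $X,X'$ are solutions driven by $W,W'$.

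The law of $(X,X')$ under $\mathbb P^\varepsilon$ converges weakly to its law under $\mathbb P^0$. Indeed, the marginals are fixed, and for bounded $f,g$,

$$\mathbb E[\pi_W(f)\,\pi_{W'}(g)]\to\mathbb E[\pi_W(f)\,\pi_W(g)].$$

This is seen by approximating $w\mapsto\pi_w(g)$ in $L^2$ by bounded continuous functions.

Fix $t_1>0$, and let $\rho$ be the time at which $X$ hits $\Gamma\cap\bar B_{r/2}$. The support theorem, applied to a path that crosses $\Gamma$ at $x_0$, gives $p=\mathbb P(\rho\le t_1/2)>0$. Choose $t\le t_1/2$, and then $\delta$, so that the bound in Proposition 3.1 is at most $1/2$. Consider the open event

$$E=\Big\{\sup_{s\le t_1}|X_s-X'_s|<\delta^2/2\Big\}.$$

Applying the proposition conditionally at time $\rho$ gives $\mathbb P^\varepsilon(E)\le1-p/2$ for $0<\varepsilon\le\delta^2/2$. Hence $\mathbb P^0(E)\le1-p/2$, and pathwise uniqueness fails.

Since $X$ spends no time on $\Gamma$, there is $s<t_1$ with $\mathbb P^0(X_s\ne X'_s,\ X_s\notin\Gamma)>0$. By the support theorem, with positive conditional probability $X$ then stays a fixed distance from $\Gamma$ until $t_1$. While it does so,

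$$|\sigma(X)-\sigma(X')|+|b(X)-b(X')|\le C|X-X'|.$$

Thus $\log|X-X'|$ has bounded coefficients, and the paths cannot meet. So $\mathbb P^0(X_{t_1}\ne X'_{t_1})>0$, which means that $X_{t_1}$ is not a function of $W$. ∎

## 4. Pathwise uniqueness

In this section $\varepsilon=0$, $X_0=X_0'=x_0\in\Gamma$, and (ND) holds at $x_0$. To prove Theorem B it suffices to show

$$\lim_{t\downarrow0}\mathbb P(Z\not\equiv0\text{ on }[0,t])=0. \tag{4.1}$$

The same statement for $x_0\notin\Gamma$ is classical. Conditioning at the first separation time of two solutions then gives pathwise uniqueness. Strong existence follows from [19].

Since $e_+\ne-e_-$, convex combinations of $\mathsf DY$ and $\mathsf DY'$ are bounded away from zero in a small chart. So (2.3) and (2.4) give

$$\mathbb E\int_0^{t\wedge\zeta}\frac{\chi}{|N|}\,ds\le C\sqrt t . \tag{4.2}$$

Since $J^\top\nu\ne0$, (2.1) gives $\mathsf L(N^2)\ge c\chi-C|Z|^2$ and $\mathsf L|Z|^2\le C(\chi+|Z|^2)$. Hence, for stopping times $\tau\le t\wedge\zeta$,

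$$\mathbb EA_\tau+\mathbb E|Z_\tau|^2\le C\,\mathbb EN_\tau^2+C\,\mathbb E\int_0^\tau|Z|^2ds. \tag{4.3}$$

### 4.1 A square-root bound, and proof of Theorem C

**Lemma 4.1.** *Let $\delta$ be small and $\eta=\sqrt\delta$. Let $\tau\le t\wedge\zeta$ be a stopping time with $|T|\le\delta$ and $|N|\le\eta$ on $[0,\tau]$. Then*

$$\mathbb E|N_\tau|^{1+\eta}\le C\sqrt{\delta t},\qquad \mathbb E|N_\tau P_\tau|\le C\,\mathbb E\int_0^\tau(\delta+|N|+\chi)\,ds .$$

*Proof.* When $\chi=0$, we have $|\mathsf DS|\ge c$. When $\chi=1$, we have $\mathsf LS\ge c/S$. So $\mathsf LS^{1+\eta}\ge c(\eta+\chi)S^{\eta-1}-C$, and (a) gives

$$\mathbb E\int_0^\tau(\eta+\chi)S^{\eta-1}ds\le C\sqrt t . \tag{4.4}$$

Let $V=(N,\delta P)$ and $Q=|V|$. We have the following bounds.

- When $\chi=0$: $|\mathsf DV|+|\mathsf LV|\le C(\delta+Q)$ and $Q\ge\delta S$.
- When $\chi=1$: $Q$ is comparable to $S$, $Q\le C\eta$, $|\mathsf DV|+|\mathsf LV|\le C$, and $|\mathsf D^\perp V|=\delta|N\mathsf DP-P\mathsf DN|/Q\le C\delta$.

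In both cases (2.2) gives

$$\mathsf LQ^{1+\eta}\le C\eta\,(\eta+\chi)S^{\eta-1}+CQ^{1+\eta}.$$

The first claim follows from (4.4) and Gronwall's lemma.

For the second, use $\mathsf L(QS)=S\,\mathsf LQ+Q\,\mathsf LS+\mathsf DQ\cdot\mathsf DS$. By the same bounds, this is at most $C(\delta+|N|)$ when $\chi=0$ and at most $C$ when $\chi=1$. Since $|NP|\le QS$, the claim follows. ∎

*Proof of Theorem C.* Let $\tau=t\wedge\zeta\wedge\inf\{s:|Z_s|=\delta\}$. Since $\delta^{-\sqrt\delta}\le C$, Lemma 4.1 gives $\mathbb EN_\tau^2\le C\delta^{3/2}\sqrt t$. By (4.3),

$$\mathbb P(\tau<t)\le C\big(\sqrt{t/\delta}+t\big).$$

Taking $\delta=\lambda t$ with $\lambda$ large gives tightness at infinity.

The starting point is of type (I). Apply Proposition 3.1 with $\delta=\lambda t$ and $\lambda$ small, and let $\varepsilon\to0$ as in Section 3.3. This gives tightness at zero. ∎

### 4.2 Proof of (4.1) under (B1)

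The range of $J$ is the line spanned by the smooth transversal field $v=JJ^\top\nu$. Choose the chart so that $\partial_y=v$ on $\Gamma$. Then only the last row of $J$ is nonzero, and (2.1) gives

$$|\mathsf DT|\le C|Z|,\qquad|\mathsf LT|\le C(|Z|+\chi). \tag{4.5}$$

Put $I_s=\int_0^sN^2$. Let $\tau$ be the minimum of $t$, $\zeta$, and the first time at which $|T|=\delta$, $|N|=\sqrt\delta$ or $I=\delta^2$. Lemma 4.1 and (4.3) give

$$\mathbb EN_\tau^2\le C\delta\sqrt t,\qquad\mathbb EA_\tau\le C\delta\sqrt t. \tag{4.6}$$

Also $\int_0^\tau|N|\,ds\le\sqrt{tI_\tau}\le\delta\sqrt t$.

Let $M$ be the martingale part of $NP$. Since $|\mathsf L(NP)|\le C(\delta+|N|+\chi)$, the second part of Lemma 4.1 gives $\mathbb E|M_\tau|\le C\delta\sqrt t$. Integrating (2.5) against $2\lambda\,d\lambda$ over $(0,\delta)$ yields

$$\mathbb E[\langle M\rangle_\tau\wedge\delta^2]\le C\delta^2\sqrt t .$$

Now $\mathsf D(NP)=N\mathsf DP+P\mathsf DN=Y\mathsf DY-Y'\mathsf DY'$. We claim that its norm is at least $c|N|-C\delta$. When $\chi=0$, this follows from the first expression and $|P\mathsf DN|\le Cr(\delta+|N|)$. When $\chi=1$, the second expression is $N$ times a convex combination of $\mathsf DY$ and $\mathsf DY'$.

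Thus $I_\tau\le C\langle M\rangle_\tau+C\delta^2t$. Since also $I_\tau\le\delta^2$,

$$\mathbb EI_\tau\le C\delta^2\sqrt t . \tag{4.7}$$

Finally, (4.5) gives

$$\mathbb E|T_\tau|\le C(\delta^2t+\mathbb EI_\tau)^{1/2}+C\,\mathbb EA_\tau\le C\delta t^{1/4}. \tag{4.8}$$

By Markov's inequality and (4.6)–(4.8), $\mathbb P(\tau<t)\le Ct^{1/4}$ uniformly in $\delta$. Letting $\delta\to0$ proves (4.1). ∎

### 4.3 Proof of (4.1) under (B2)

Write $n_\pm(u,y)=\lambda_\pm(u)e_\pm+y\,k_\pm(u,y)$, with $\lambda_\pm>0$ and $k_\pm$ smooth. Let $\tau=t\wedge\zeta\wedge\inf\{s:|Z_s|=\delta\}$, and put

$$g_\pm=\frac{\lambda_\pm(U)}{\lambda_\pm(U')},\qquad N^*=Y-g_+(Y')^++g_-(Y')^-,\qquad V=(N^*,\delta Y'^2),\qquad Q=|V|.$$

Before $\tau$ we have $|g_\pm-1|\le C\delta$, $Q\le C\delta$, and $|\mathsf Dg_\pm|+|\mathsf Lg_\pm|\le C(\delta+\chi)$. By Tanaka's formula, $|\mathsf LV|\le C(\delta+\chi)$. The singular part of $dV$ is $O(\delta)\,d\ell'$, where $\ell'$ is the local time of $Y'$ at zero.

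When $\chi=0$, the terms $\lambda_\pm(U)e_\pm$ cancel, leaving $\mathsf DN^*=N^*k_\pm(X)+O(\delta|Y'|)$. Hence

$$|\mathsf DV|^2\le C(Q^2+\delta^2Y'^2)\le C\delta Q .$$

When $\chi=1$, $Q$ is comparable to $|N|$. We have $|\mathsf DV|\le C$ and $|\mathsf D^\perp V|\le C\delta|Y'|$, so again $|\mathsf D^\perp V|^2\le C\delta Q$.

Take Yamada–Watanabe functions $\phi_j$: they vanish near zero, $0\le\phi_j'\le1$, $0\le\phi_j''(q)\le1/(jq)$, and $\phi_j(q)\to q$. Itô's formula gives

$$\mathbb E\phi_j(Q_\tau)\le C\delta(t+\mathbb E\ell'_\tau)+C\,\mathbb EA_\tau+\frac Cj\,\mathbb E\int_0^\tau\frac\chi{|N|}\,ds .$$

Here $\mathbb E\ell'_\tau\le C\sqrt t$. By (4.2), the last expectation is finite and $\mathbb EA_\tau\le C\delta\sqrt t$. Letting $j\to\infty$ gives $\mathbb EQ_\tau\le C\delta\sqrt t$.

Since $|N|\le Q+C\delta|Y'|$, it follows that $\mathbb EN_\tau^2\le\delta\,\mathbb E|N_\tau|\le C\delta^2\sqrt t$. By (4.3), $\mathbb P(\tau<t)\le C\sqrt t$ uniformly in $\delta$. This proves (4.1), and Theorem B. ∎

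## 5. Transmission diffusions: proof of Theorem D

Return to (1.1) with the data (1.2). The choice of $\beta$ says exactly that

$$D\Phi_+\,a_+\nu=D\Phi_-\,a_-\nu\quad\text{on }\Gamma, \tag{5.1}$$

where $\Phi_\pm$ are smooth extensions of $\Phi|_{D_\pm}$. This common vector is transversal to $\Gamma$.

**Identification of the law.** Let $u_0\in C_c^\infty(\mathbb R^d\setminus\Gamma)$ and $u(t)=e^{t\nabla\cdot a\nabla}u_0$. By [7, Section 3], $u$ is continuous and has bounded continuous derivatives up to $\Gamma$ on each side. It also satisfies $a_+\nu\cdot\nabla u_+=a_-\nu\cdot\nabla u_-$.

By (5.1), $u(t)\circ\Phi^{-1}$ is $C^1$ across $\Gamma$, with bounded second derivatives. Itô's formula, justified as in (a), gives

$$\mathbb E[u_0(X_t)\mid\mathcal F_s]=u(t-s,X_s)$$

for every solution. The heat kernel is a probability density, so these identities determine the law of $X$. It is the law of the diffusion generated by $\nabla\cdot(a\nabla)$.

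**The scheme.** Let $\Delta_kW=W_{(k+1)h}-W_{kh}$ and $\xi_k=\sigma(\bar X_k)\Delta_kW+b(\bar X_k)h$. If $\bar X_k+\xi_k$ is on the same side as $\bar X_k$, it is taken as $\bar X_{k+1}$. If it has crossed from $D_\pm$ to $D_\mp$, write

$$\bar X_k+\xi_k=p+s\,a_\pm(p)\nu(p),\quad p\in\Gamma,\qquad\text{and set}\qquad\bar X_{k+1}=p+s\,a_\mp(p)\nu(p).$$

For small $\xi_k$ this is well defined, with $|s|\le C|\xi_k|$. Large increments occur with probability tending to zero, so any convention may be used for them. The process $\bar X^h$ is the linear interpolation.

**Lemma 5.1.** *As $h\to0$, the laws of $(\bar X^h,W)$ are tight, and every limit point is a solution of (1.1).*

*Proof.* Let $x_k=\Phi(\bar X_k)$, with $\bar X_k$ on side $\pm$. Without a crossing, $x_{k+1}=\Phi_\pm(\bar X_k+\xi_k)$. With a crossing, expand at $p$. By (5.1), the same identity holds up to $O(|\xi_k|^2)$. Taylor's formula therefore gives

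$$x_{k+1}-x_k=\tilde\sigma(x_k)\Delta_kW+\tilde b(x_k)h+r_k+r'_k,\qquad|r'_k|\le C|\xi_k|^2\,\mathbf 1\{\operatorname{dist}(\bar X_k,\Gamma)\le|\xi_k|\}.$$

Here $r_k$ is a martingale difference of variance $O(h^2)$ plus a term $O(|\xi_k|^3+h|\xi_k|+h^2)$. Its partial sums tend to zero locally uniformly in probability.

We have $|\xi_k|^2\le C(|\Delta_kW|^2+h)$, and $\sum_{kh\le s}(|\Delta_kW|^2+h)\to(m+1)s$ locally uniformly in probability. This gives tightness. It also shows that every limit $\tilde X$ is the sum of an adapted Lipschitz process and a martingale $M$ with $cI\le d\langle M\rangle/ds\le CI$. By the occupation formula, $\tilde X$ spends no time on $\Gamma$.

Pass to an almost surely convergent representation. For almost every $s$, the coefficients at $x_{\lfloor s/h\rfloor}$ converge to those at $\tilde X_s$. Moreover, for every $\alpha>0$,

$$\limsup_{h\to0}\sum_{kh\le t}|r'_k|\le C\operatorname{Leb}\{s\le t:\operatorname{dist}(\tilde X_s,\Gamma)\le\alpha\},$$

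and the right side tends to zero with $\alpha$. So the drift of $\tilde X$ is $\int\tilde b(\tilde X)\,ds$. The brackets $\langle M\rangle$ and $\langle M,W\rangle$ also pass to the limit, and they identify $M=\int\tilde\sigma(\tilde X)\,dW$. Applying $\Phi^{-1}$ finishes the proof. ∎

**Part 1** follows from Lemma 5.1 and the identification of the law.

**Part 2.** Suppose that $\bar X^h_t\to\Psi(W)$ in probability along a subsequence. Then Lemma 5.1 yields a solution with $X_t=\Psi(W)$, contradicting Theorem A. The infimum equals $\mathbb E|X_t-\mathbb E[X_t\mid W]|^2$, which is positive by the same theorem.

**Part 3.** Under Theorem B, every solution equals $\Psi(W)$ for one measurable map $\Psi$. By Lemma 5.1, $(\bar X^h,W)$ converges in law to $(\Psi(W),W)$. Approximating $\Psi$ in probability by continuous maps gives $\bar X^h\to\Psi(W)$ in probability.

It remains to construct the square root. Let $s_\pm=(2a_\pm)^{1/2}$ and, near $\Gamma$, let $\omega_\pm=s_\pm\nu/|s_\pm\nu|$. Let $\varphi$ be smooth, supported in a thin tube around $\Gamma$, and equal to $\pi/2$ on $\Gamma$. For $W=(W^0,W^+,W^-)\in\mathbb R^d\times\mathbb R\times\mathbb R$, define

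$$\sigma_\pm\,dW=s_\pm\Big[dW^0+\omega_\pm\big((\cos\varphi-1)\,\omega_\pm\cdot dW^0+\sin\varphi\,dW^\pm\big)\Big]. \tag{5.2}$$

The expression in square brackets has covariance

$$(I-\omega_\pm\omega_\pm^\top)+(\cos^2\varphi+\sin^2\varphi)\,\omega_\pm\omega_\pm^\top=I,$$

so $\sigma_\pm\sigma_\pm^\top=2a_\pm$. On $\Gamma$ we have $\nu^\top\sigma_\pm dW=|s_\pm\nu|\,dW^\pm$. Thus $e_+$ and $e_-$ are constant and orthogonal, so (ND) and (B2) hold. This completes the proof of Theorem D. ∎

If $\alpha_\pm=\nu\cdot a_\pm\nu$ differ everywhere on $\Gamma$, one may take $W^+=W^-$ in (5.2). Then $e_+=e_-$ is constant, and $|J^\top\nu|$ is a positive multiple of $|\alpha_-\sqrt{\alpha_+}-\alpha_+\sqrt{\alpha_-}|$, which is nonzero. So $d+1$ noises suffice, as claimed in Section 1.4.
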